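\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\head}[1]{\par\medskip{\bf #1}}
\newcommand{\eop}{\hfill$\square$\par\medskip}

\begin{document}

\begin{center}
{\LARGE\bf A short proof of Zanello's lower bound for the generic quotients of a level algebra}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent ABSTRACT. Let $V$ be a vector space of dimension $t\geq 2$ consisting of forms of degree $e$, and let $h_u$ count the linearly independent partial derivatives of degree $u$ of its elements. Equivalently, $(h_0,\dots,h_e)$ is the $h$-vector of a level algebra of type $t$. Zanello's theorem says that the corresponding numbers for a generic $c$-dimensional subspace of $V$ satisfy
$$H_u^{c,gen}\geq \frac{1}{t^2-1}\bigl((t-c)h_{e-u}+(ct-1)h_u\bigr).$$
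We prove this by one application of Sylvester's rank inequality and one of the pigeonhole principle. The argument also produces, in each degree, a subspace satisfying the bound from an explicit finite list.

\medskip
\noindent Math. Subject Class.: 13E10 (Primary); 13H10, 15A03 (Secondary).\\
Key words and phrases: level algebra; $h$-vector; generic quotient; partial derivatives; Sylvester's inequality.

\section{Introduction and preliminary results}

How many independent partial derivatives survive when a vector space of forms is replaced by a generic subspace? Iarrobino [Ia] gave a lower bound when the space is a pencil, and Zanello [Za] extended it to spaces and subspaces of all dimensions. The purpose of this note is to derive the general bound in a few lines of linear algebra.

The question is usually phrased in terms of algebras, so we begin with the dictionary. Let $R=k[x_1,\dots,x_r]$ be standard graded. For ease of exposition $k$ has characteristic zero; Remark 2.6 covers the other fields. The {\it $h$-vector} of a graded artinian quotient $A$ of $R$ is $(h_0,\dots,h_e)$, where $h_u=\dim_kA_u$ and $A_e$ is the top non-zero component. We call $A$ {\it level} of {\it type} $t$ and {\it socle degree} $e$ if the annihilator in $A$ of $(x_1,\dots,x_r)$ equals $A_e$ and has dimension $t$. Level algebras of type 1 are called {\it Gorenstein}.

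\head{Macaulay duality.} Let $R$ act on $S=k[y_1,\dots,y_r]$ by $x_j\circ F=\partial F/\partial y_j$. For a subspace $V\subseteq S_e$, write $R_i\circ V$ for the span of the order $i$ derivatives of the elements of $V$. The level quotients of $R$ of type $t$ and socle degree $e$ are exactly the algebras $A=R/\Ann(V)$ with $V\subseteq S_e$ of dimension $t$. The level quotients of $A$ of type $c$ and socle degree $e$ then correspond to the $c$-dimensional subspaces $W\subseteq V$ (see [IK]). Whenever $i+u=e$, we have
\begin{equation}\label{dual}
h_i=\dim R_i/\Ann(V)_i\qquad\text{and}\qquad h_u=\dim R_i\circ V.
\end{equation}
The first equality is the definition of $h_i$. For the second, recall that the pairings $R_d\times S_d\to k$ are perfect. Hence $g\in R_u$ kills $R_i\circ V$ if and only if $g\circ V=0$, so that $\Ann(V)_u$ is the orthogonal of $R_i\circ V\subseteq S_u$.

\medskip
Denote by $H^{c,gen}$ the $h$-vector of $R/\Ann(W)$ for a generic $c$-dimensional $W\subseteq V$ (Definition-Remark 2.1). The result to be proved is [Za], Theorem 2.9:

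\head{Theorem 2.3 (Main Theorem).} {\it For $1\leq c\leq t-1$, $0\leq u\leq e$ and $i=e-u$,}
$$H_u^{c,gen}\geq \frac{1}{t^2-1}\bigl((t-c)h_i+(ct-1)h_u\bigr).$$

Iarrobino proved the case $t=2$ by a deformation argument ([Ia], Theorems 2.2 and 2.4). Starting from this, Zanello treats $c=1$ by two inductions on $t$. He passes to $c=t-1$ by comparing alternating sums of dimensions of intersections, and reaches the remaining $c$ by a third induction. Laksov [La] has pointed out that inclusion-exclusion does not hold for vector spaces in the way it is used there.

Another proof is due to S\"oderberg [So]. Laksov recast and generalized it in the setting of vector spaces, explained why it falls into two parts, and showed that for polynomial rings numerical manipulations can avoid this division. We know [La] only from its abstract and [So] only at second hand. We therefore attempt no line-by-line comparison with them, and claim no priority for a two-part plan or for the vector space point of view.

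The proof below uses no result of these papers. It needs no induction, no deformation, no intersections of spaces of derivatives and no separate treatment of pencils. Genericity enters only through the fact that a generic rank is a maximal rank. The point is that $h_i$ and $h_u$ are the ranks of two maps which can be composed, and that their composite is differentiation of a single form of $V$.

For $t=2$ the two maps appear, up to sign and in two separate exact sequences, in [Ia], Lemma 2.1. The inequality we get by composing them (Lemma 2.2) is the version for $t$ summands of Marsaglia's classical lower bound for the rank of a sum of two matrices ([Ma]; see also [MS]). Our only tool is the following.

\head{Lemma 1.1} (Sylvester). {\it If $X\xrightarrow{\alpha}P\xrightarrow{\beta}Y$ are linear maps of finite-dimensional vector spaces, then $\rk\alpha+\rk\beta\leq\rk(\beta\alpha)+\dim P$.}

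\head{Proof.} We have $\rk\alpha-\rk(\beta\alpha)=\dim(\im\alpha\cap\ker\beta)\leq\dim\ker\beta=\dim P-\rk\beta$.\eop

\section{The main result}

Throughout this section $V\subseteq S_e$ has dimension $t\geq2$, the algebra $A=R/\Ann(V)$ has $h$-vector $(h_0,\dots,h_e)$, and $i=e-u$.

\head{Definition-Remark 2.1.} Let $1\leq c\leq t-1$. For $G_1,\dots,G_c\in V$, the dimension of $R_i\circ\langle G_1,\dots,G_c\rangle$ is the rank of a matrix whose entries are linear in the $G_j$. It therefore takes its maximum on a non-empty Zariski-open subset of $V^c$. Since $k$ is infinite, these subsets, for $i=0,\dots,e$, have non-empty intersection. A tuple in the intersection is linearly independent (take $i=0$), and we call its span {\it generic}. By (\ref{dual}), all generic subspaces give the same $h$-vector $H^{c,gen}$, and
\begin{equation}\label{max}
H_u^{c,gen}=\max\{\dim R_i\circ W \mid W\subseteq V,\ \dim W=c\}.
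\end{equation}
So it suffices to find one good subspace $W$ for each $u$.

\head{Lemma 2.2.} {\it For every basis $F_1,\dots,F_t$ of $V$,}
$$h_i+h_u\leq \dim R_i\circ(F_1+\dots+F_t)+\sum_{j=1}^t\dim R_i\circ F_j.$$

\head{Proof.} Consider the maps
$$R_i\xrightarrow{\ \alpha\ }\bigoplus_{j=1}^tR_i\circ F_j\xrightarrow{\ \beta\ }S_u,$$
where the direct sum is external, $\alpha(f)=(f\circ F_1,\dots,f\circ F_t)$, and $\beta$ adds the components. The kernel of $\alpha$ is $\Ann(V)_i$ and the image of $\beta$ is $R_i\circ V$, so $\rk\alpha=h_i$ and $\rk\beta=h_u$ by (\ref{dual}). The image of $\beta\alpha$ is $R_i\circ(F_1+\dots+F_t)$. Apply Lemma 1.1.\eop

\head{Theorem 2.3 (Main Theorem).} {\it For $1\leq c\leq t-1$ and $0\leq u\leq e$,}
$$H_u^{c,gen}\geq \frac{1}{t^2-1}\bigl((t-c)h_i+(ct-1)h_u\bigr).$$

\head{Proof.} Choose a non-zero $F_1\in V$ for which $\rho=\dim R_i\circ F_1$ is largest, and complete it to a basis $F_1,\dots,F_t$ of $V$. Each of the $t+1$ terms on the right in Lemma 2.2 is at most $\rho$, so
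\begin{equation}\label{rho}
\rho\geq\frac{h_i+h_u}{t+1}.
\end{equation}

Extend a basis of $R_i\circ F_1$ to a basis of $R_i\circ V$ by adjoining $h_u-\rho$ vectors, each taken from one of $R_i\circ F_2,\dots,R_i\circ F_t$. Among these $t-1$ spaces, the $c-1$ that supply the most vectors supply at least $\frac{c-1}{t-1}(h_u-\rho)$ of them. Let $W$ be spanned by $F_1$ and the corresponding $c-1$ forms. Then
$$\dim R_i\circ W\geq\rho+\frac{c-1}{t-1}(h_u-\rho)=\frac{(t-c)\rho+(c-1)h_u}{t-1}.$$
By (\ref{rho}), the right-hand side is at least
$$\frac{(t-c)(h_i+h_u)+(c-1)(t+1)h_u}{t^2-1}=\frac{(t-c)h_i+(ct-1)h_u}{t^2-1},$$
and (\ref{max}) concludes the proof.\eop

The argument shows that in a given degree one need only try $\binom{t+1}{c}$ subspaces.

\head{Corollary 2.4.} {\it Let $G_1,\dots,G_t$ be any basis of $V$, and put $G_0=-(G_1+\dots+G_t)$. For each $u$ and each $c$ with $1\leq c\leq t-1$, some $c$ of the forms $G_0,\dots,G_t$ span a $c$-dimensional space $W$ such that}
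$$\dim R_i\circ W\geq\frac{1}{t^2-1}\bigl((t-c)h_i+(ct-1)h_u\bigr).$$

\head{Proof.} Any $t$ of these forms are a basis of $V$, and their sum is the negative of the remaining one. Take for $F_1$ a form $G_j$ with $\dim R_i\circ G_j$ largest, and for $F_2,\dots,F_t$ any $t-1$ of the others. Lemma 2.2 again gives (\ref{rho}), and $W$ is constructed as before.\eop

The next example, a special case of [Za], Example 2.11, shows that equality can occur for all $t$ and $c$.

\head{Example 2.5.} Let $e\geq2$, $r=t+1$ and $V=y_r^{e-1}\langle y_1,\dots,y_t\rangle$. A $c$-dimensional subspace of $V$ has the form $W=y_r^{e-1}L$, where $L\subseteq\langle y_1,\dots,y_t\rangle$ has dimension $c$. For $1\leq u\leq e-1$ we have $R_i\circ W=\langle y_r^u\rangle\oplus y_r^{u-1}L$. Hence $h_i=h_u=t+1$, and both sides of the Main Theorem equal $c+1$.

\head{Remark 2.6.} The characteristic was used in the proofs only to know that the pairings $R_d\times S_d\to k$ are perfect for $d\leq e$. This is still true in characteristic $p>e$. In any characteristic it is true by definition if $S$ is taken to be the graded dual of $R$, that is, the divided power ring with $R$ acting by contraction ([IK], Appendix A). Thus the Main Theorem holds, with the same proof, over every infinite field. Lemma 2.2 and Corollary 2.4 make no use of genericity, and hold over finite fields as well.

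\section*{References}

\noindent [Ia] A. Iarrobino: {\it Hilbert functions of Gorenstein algebras associated to a pencil of forms}, in: Projective Varieties with Unexpected Properties, de Gruyter (2005); arXiv:math/0412361.

\smallskip\noindent [IK] A. Iarrobino and V. Kanev: {\it Power Sums, Gorenstein Algebras, and Determinantal Loci}, Lecture Notes in Mathematics 1721, Springer (1999).

\smallskip\noindent [La] D. Laksov: {\it On Zanello's lower bound for level algebras}, Proc. Amer. Math. Soc. 141 (2013), 1519--1527.

\smallskip\noindent [Ma] G. Marsaglia: {\it Bounds for the rank of the sum of two matrices}, Mathematical Note, Boeing Scientific Research Laboratories (1964).

\smallskip\noindent [MS] G. Marsaglia and G.P.H. Styan: {\it Equalities and inequalities for ranks of matrices}, Linear and Multilinear Algebra 2 (1974), 269--292.

\smallskip\noindent [So] J. S\"oderberg: {\it On Zanello's lower bound for generic quotients of level algebras}, Proc. Amer. Math. Soc. 142 (2014).

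\smallskip\noindent [Za] F. Zanello: {\it Partial derivatives of a generic subspace of a vector space of forms: quotients of level algebras of arbitrary type}, Trans. Amer. Math. Soc. 359 (2007), 2675--2686; arXiv:math/0502466.

\end{document}
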